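\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Multipliers for repulsive Schr\"odinger operators]
{A short multiplier approach to outgoing resolvents and the limit circle
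problem for repulsive Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives short proofs of Taira's theorems on Schr\"odinger operators
with a superquadratic repulsive potential and a long-range second order
perturbation. The outgoing/incoming resolvents are obtained from one coercive
estimate at one point of the imaginary axis, without the sharp G\aa rding
inequality or microlocal elliptic estimates. The $L^2$-eigenfunctions are
obtained independently, from an integration by parts and an index argument.
No eikonal equation is needed, and every complex number turns out to be an
eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the operator
\begin{align*}
P=-\Delta-\jap{x}^{2\alpha}+\Op(V)\quad\text{on }\R^n,\qquad \alpha>1.
\end{align*}
Here $\jap{x}=(1+|x|^2)^{1/2}$ and $\Op$ stands for the Weyl quantization. The
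symbol of $P$ is $p=p_0+V$ with $p_0=|\xi|^2-\jap{x}^{2\alpha}$. Our standing
hypotheses are those of Taira \cite{T1}.

\begin{ass}\label{assa}
There are $0<\mu<1/2$ and real smooth functions $a_{jk}=a_{kj}$, $b_j$, $b_0$
such that
$V=\sum_{j,k=1}^n a_{jk}(x)\xi_j\xi_k+\sum_{j=1}^n b_j(x)\xi_j+b_0(x)$ and,
for every $\beta$,
\begin{align*}
\pa^\beta a_{jk}=O(\jap{x}^{-\mu-|\beta|}),\quad
\pa^\beta b_j=O(\jap{x}^{\alpha-\mu-|\beta|}),\quad
\pa^\beta b_0=O(\jap{x}^{2\alpha-\mu-|\beta|}).
\end{align*}
\end{ass}

\begin{ass}\label{assb}
For each ball $B\subset\R^n$ there are $c,R_0>0$ such that
$|p(x,\xi)|\geq c\jap{\xi}^2$ when $x\in B$ and $|\xi|\geq R_0$.
\end{ass}

For $0<\alpha\leq 1$, the spectral and scattering theory of repulsive
operators is developed in \cite{BCHM} and \cite{It}. For $\alpha>1$,
classical particles reach infinity in finite time, and $-\Delta-\jap{x}^{2\alpha}$
is a standard example of the limit circle case \cite{RS}. There is then no
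preferred self-adjoint realization whose resolvent could be used. Taira
\cite{T1} defined outgoing/incoming resolvents nevertheless, by adapting the
method of Faure and Sj\"ostrand \cite{FS}; see \cite{V} and \cite{HJS} for the
related approach through radial point estimates. He lets $P$ act on spaces
$L^{2,l+tm}$ with the weight $\jap{x}^{l+tm(x,\xi)}$, where $m$ is negative in
the outgoing region and positive in the incoming region. The definitions are
recalled in Section \ref{secpre}. Put $\kappa=(\alpha-1)/2$ and
\begin{align*}
X_t=L^{2,\kappa+tm},\qquad Y_t=L^{2,-\kappa+tm},\qquad
D_{tm}=\{u\in X_t\mid Pu\in Y_t\},
\end{align*}
and give $D_{tm}$ the graph norm. Since $X_t\subset Y_t$, replacing $P$ by
$P-z$ changes neither $D_{tm}$ nor its topology. Our main purpose is a simpler
proof of the following result, which is \cite[Theorem 1.1]{T1}.

\begin{thm}\label{thm1}
Let $t\in\R\setminus\{0\}$.
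\begin{itemize}
\item[$(i)$] For every $z\in\CC$, the operator $P-z:D_{tm}\to Y_t$ is Fredholm
of index zero, and it is the closure of its restriction to $\Sch(\R^n)$ in the
graph norm.
\item[$(ii)$] This operator is invertible for all $z$ outside a discrete set
$T_{\alpha,t}\subset\CC$.
\end{itemize}
\end{thm}

The proof in \cite{T1} conjugates $P$ by the weight, applies the sharp
G\aa rding inequality near the characteristic set, and controls the rest by
microlocal elliptic estimates and interpolation. This gives estimates with
compact errors for the operator and its adjoint in each half-plane. A further
estimate for large $|\Im z|$ and the analytic Fredholm theorem finish the
argument.

We replace these steps by two observations. First, for a suitable multiplier
$a$, the leading symbol of $\Re(\Op(a)P)$ is positive on the whole phase space
and is itself a weight of the calculus. Its quadratic form is therefore the
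square of a norm, up to an error which is absorbed when $z$ is large and
purely imaginary. Second, $P+K\jap{x}^{2\alpha}$ is globally elliptic for large
$K$, and this alone shows that $\Sch(\R^n)$ is dense in $D_{tm}$ and that
$D_{tm}\subset Y_t$ is compact. Thus $P$ is an operator with compact resolvent
on $Y_t$.

The next theorem is proved in \cite[Theorem 1.3]{T1} for
$z\notin T_{\alpha,t}$. No exceptional set is needed.

\begin{thm}\label{thm2}
For every $z\in\CC$, the equation $Pu=zu$ has a solution
$u\in L^2(\R^n)\setminus\{0\}$.
\end{thm}

The case $z=i$ gives the following.

\begin{cor}
Neither $P|_{C_c^\infty(\R^n)}$ nor $P|_{\Sch(\R^n)}$ is essentially
self-adjoint.
\end{cor}

In \cite{T1}, an eikonal equation is solved by iteration, the resulting WKB
state is corrected by means of Theorem \ref{thm1}, and a wavefront argument
shows that the sum is not zero. The same scheme is used on the circle in
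\cite{T2}. We use none of this. We show by integration by parts that
$\|u\|\leq C\|(P+\lambda)u\|$ on $C_c^\infty(\R^n)$ for all large $\lambda>0$.
An essentially self-adjoint operator with this property is bounded from below,
and $P$ is not. The same estimate also gives
\cite[Theorem 1.6 and Corollary 1.8]{T1}, which we restate. Let $P_{\min}$ be
the closure of $P|_{C_c^\infty(\R^n)}$ in $L^2$, and let $D_{\min}$ be its
domain with the graph norm.

\begin{thm}\label{thm3}
$D_{\min}$ is compactly embedded in $L^2(\R^n)$.
\end{thm}

\begin{cor}\label{disc}
If $n=1$, every self-adjoint extension of $P_{\min}$ has compact resolvent,
and hence purely discrete spectrum.
\end{cor}

\begin{rem}
The WKB construction in \cite[Section 4]{T1} also attaches an eigenfunction to
each smooth function on the sphere. This information goes beyond the theorems
above, and we do not recover it.
\end{rem}

Several ingredients are borrowed. The function $m$, and the sign computation
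near the characteristic set in Lemma \ref{escape}, come from
\cite[Lemma 3.1]{T1}. Inverting first for large $|\Im z|$ is as in \cite{FS}
and \cite{T1}. Adding a multiple of $p^2$ to a Poisson bracket is a familiar
device from Carleman estimates, and the density argument is a form of
Friedrichs' lemma. The multiplier in Section \ref{seceig} is of the type
introduced by Morawetz \cite{M} and Lavine \cite{L}; see \cite{It} for
commutator estimates with $\alpha\leq1$, and \cite[Section 5]{T1} for a
pseudodifferential analogue at fixed energy. No result of \cite{T1} is used in
the proofs.

As for notation, $(\cdot,\cdot)$ is the inner product of $L^2=L^2(\R^n)$,
linear in the second variable, and $\|\cdot\|$ is its norm. We write
$\Sch=\Sch(\R^n)$, $D=-i\pa_x$ and
$H_a=\pa_\xi a\cdot\pa_x-\pa_xa\cdot\pa_\xi$. Positive constants $c,C$ may
change from line to line, and $f\sim g$ means $cg\leq f\leq Cg$.

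\section{Preliminary}\label{secpre}

\subsection{Notations and cut-off functions}
Throughout,
\begin{align*}
r=\jap{x},\qquad \Lambda=(|\xi|^2+r^{2\alpha})^{1/2}.
\end{align*}
By Assumption \ref{assb}, the form $|\xi|^2+\sum a_{jk}(x)\xi_j\xi_k$ does not
vanish for $\xi\neq0$. It tends to $|\xi|^2$ as $|x|\to\infty$, so by
continuity in $x$ it is uniformly positive definite. The other terms of $p$
are $O(r^\alpha|\xi|+r^{2\alpha})$. Hence there is $K>0$ with
\begin{align}\label{ell}
p+Kr^{2\alpha}\geq c\Lambda^2\quad\text{on }\R^{2n}.
\end{align}

Fix $\chi\in C_c^\infty(\R,[0,1])$ equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Put $\bar\chi=1-\chi$ and $\chi_L(x)=\chi(|x|/L)$ for $L\geq1$. Fix
any $R>2$ and any non-decreasing $\rho\in C^\infty(\R,[-1,1])$ with $\rho(0)=0$
and $\rho'(0)>0$. Define
\begin{gather*}
\eta=\frac{x\cdot\xi}{|x||\xi|},\qquad
\sigma=\frac{|\xi|^2-|x|^{2\alpha}}{|\xi|^2+|x|^{2\alpha}},\qquad
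a_R=\bar\chi(|x|/R)\,\bar\chi(|\xi|/R)\,\chi(R\sigma),\\
m=-\rho(\eta)a_R^2,\qquad \phi=m\log r.
\end{gather*}
This includes the order function of \cite{T1}, where $R$ is large and
$\rho(\tau)=\sgn\tau$ for $|\tau|\geq1/2$. On $\supp a_R$ we have $|x|\sim r$
and $|\xi|\sim r^\alpha\sim\Lambda$.

\subsection{Pseudodifferential operators}
For a function $M>0$ on $\R^{2n}$, define two classes $S_0(M)\subset S(M)$ of
smooth symbols by
\begin{align*}
a\in S_0(M)&\iff|\pa_x^\beta\pa_\xi^\gamma a|
 \leq C_{\beta\gamma}M\,r^{-|\beta|}\Lambda^{-|\gamma|},\\
a\in S(M)&\iff|\pa_x^\beta\pa_\xi^\gamma a|
 \leq C_{\beta\gamma}M\,r^{(|\beta|+|\gamma|)/2}\,r^{-|\beta|}\Lambda^{-|\gamma|}.
\end{align*}
Then $p\in S_0(\Lambda^2)$, $V\in S_0(r^{-\mu}\Lambda^2)$, $m\in S_0(1)$, and
$\phi\in S_0(r^\varepsilon)$ for every $\varepsilon>0$.

We call $M$ a \emph{weight} if $M\in S(M)$ and $M$, $1/M$ are polynomially
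bounded. The functions $r$ and $\Lambda$ are weights, and so are products and
real powers of weights. If $f\in S_0(r^{1/2})$ is real, its derivatives of
positive order satisfy the estimates defining $S(1)$. Therefore
\begin{align}\label{weight}
f\in S_0(r^{1/2}),\quad \inf f>0\quad\Longrightarrow\quad f\text{ is a weight}.
\end{align}
For the same reason $r^{tm}=e^{t\phi}$ is a weight for every $t\in\R$.

The classes $S(M)$ form a Weyl--H\"ormander calculus which gains
$\Lambda^{-1}$ at each step (see Appendix \ref{app}). That is, for weights
$M_1,M_2$ and $a_j\in S(M_j)$, we have $\Op(a_1)\Op(a_2)=\Op(a_1\#a_2)$ with
\begin{align}\label{comp}
a_1\#a_2-a_1a_2-\tfrac{i}{2}H_{a_2}a_1\in S(M_1M_2\Lambda^{-2}),\qquad
H_{a_2}a_1\in S(M_1M_2\Lambda^{-1}).
\end{align}
For each weight $M$, there is a symmetric operator
$G_M\in\Op(M)+\Op\,\Sch(\R^{2n})$ with an inverse in $\Op S(1/M)$. We set
\begin{align*}
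H(M)=G_M^{-1}L^2,\qquad \|u\|_M=\|G_Mu\|,\qquad L^{2,l+tm}=H(r^{l+tm}).
\end{align*}
The last definition is that of \cite{T1}. Since $H_MM=0$, \eqref{comp} gives
\begin{align}\label{square}
G_M^2-\Op(M^2)\in\Op S(M^2\Lambda^{-2}).
\end{align}
The existence of $G_M$ and the following properties are standard. They are
verified in Appendix \ref{app}.

\begin{lem}\label{sob}
Let $M,M_1,M_2$ be weights.
\begin{itemize}
\item[$(i)$] $\Sch$ is dense in $H(M)$, and $H(1/M)$ is the dual of $H(M)$
under the $L^2$ pairing.
\item[$(ii)$] $\Op(a):H(M_1M)\to H(M)$ is bounded, uniformly for $a$ in bounded
subsets of $S(M_1)$. In particular, $|(u,\Op(a)u)|\leq C\|u\|_M^2$ if
$a\in S(M^2)$.
\item[$(iii)$] If $M_2\leq CM_1$, then $H(M_1)\subset H(M_2)$ continuously. The
inclusion is compact if $M_2/M_1\to0$ at infinity.
\item[$(iv)$] If $a\in S(M_1)$ and $a\geq cM_1$, then
$\|u\|_{M_1M}\leq C\|\Op(a)u\|_M+C\|u\|_{M_2}$ for all $u\in\Sch'$ for which
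the right hand side is finite.
\end{itemize}
\end{lem}

\section{Proof of Theorem \ref{thm1}}

\subsection{A global inequality for the escape function}
Set $h=r^{\alpha-1/2}\Lambda^{-4}p\in S_0(1)$.

\begin{lem}\label{escape}
If the constant $C_0$ is large enough, then $q=-H_p\phi+hp+C_0$ is a weight
and $cr^{\alpha-1}\leq q\leq Cr^{\alpha-1/2}$.
\end{lem}

\begin{proof}
Since $\phi\in S_0(r^{1/4})$ and $\Lambda\sim r^\alpha$ on $\supp\phi$, we have
$H_p\phi\in S_0(r^{\alpha-3/4})$. Also $0\leq hp\in S_0(r^{\alpha-1/2})$. Thus
$r^{1-\alpha}q\in S_0(r^{1/2})$, and by \eqref{weight} only the lower bound
needs proof. Where $r$ is bounded, it is ensured by the choice of $C_0$. So it
suffices to show $-H_p\phi+hp\geq cr^{\alpha-1}$ for large $r$.

If $|p|\geq\Lambda^2/(2R)$, this follows from
$-H_p\phi+hp\geq(2R)^{-2}r^{\alpha-1/2}-Cr^{\alpha-3/4}$.

If $|p|\leq\Lambda^2/(2R)$, then $|\sigma|<1/R$, because
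$\sigma=p/\Lambda^2+O(r^{-\mu})$. Hence $\phi=-\rho(\eta)\log r$ near the point
in question. From
$H_{p_0}=2\xi\cdot\pa_x+2\alpha r^{2\alpha-2}x\cdot\pa_\xi$ we get
\begin{align*}
H_{p_0}\log r=\frac{2|x||\xi|}{r^2}\eta,\qquad
H_{p_0}\eta=2\Big(\frac{|\xi|}{|x|}+\alpha r^{2\alpha-2}\frac{|x|}{|\xi|}\Big)
(1-\eta^2)\geq\frac{2|x||\xi|}{r^2}(1-\eta^2).
\end{align*}
Since $\log r\geq1$ and $H_V\phi=O(r^{\alpha-1-\mu/2})$, it follows that
\begin{align*}
-H_p\phi\geq\frac{2|x||\xi|}{r^2}
\big[\eta\rho(\eta)+(1-\eta^2)\rho'(\eta)\big]-Cr^{\alpha-1-\mu/2}.
\end{align*}
The bracket is continuous and strictly positive for $\eta\in[-1,1]$, and
$|x||\xi|/r^2\sim r^{\alpha-1}$. As $hp\geq0$, the lemma follows.
\end{proof}

\subsection{Fredholm properties}

\begin{prop}\label{coer}
Let $t\neq0$. For all sufficiently large $s>0$,
\begin{align}\label{main}
\|u\|_{X_t}\leq C\|(P-ist)u\|_{Y_t},\qquad u\in\Sch.
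\end{align}
\end{prop}

\begin{proof}
Consider the weights $M=e^{t\phi}$ and $N=q^{1/2}M$. Let $w$ be the Weyl symbol
of $G_M^2$. It is real, and $w-M^2\in S(M^2\Lambda^{-2})$ by \eqref{square}. We
use the multiplier
\begin{align*}
a=hM^2+it^{-1}w\in S(M^2).
\end{align*}
By \eqref{comp} and $H_p(M^2)=2tM^2H_p\phi$, we have, modulo $S(M^2)$,
\begin{align*}
\Re(a\#p)\equiv hpM^2-\frac{1}{2t}H_pw\equiv(hp-H_p\phi)M^2\equiv N^2.
\end{align*}
Moreover $\Op(N^2)-G_N^2\in\Op S(M^2)$, by \eqref{square} and
$q\leq C\Lambda^2$. Lemma \ref{sob} $(ii)$ now gives
\begin{align*}
\Re(u,\Op(a)Pu)\geq\|u\|_N^2-C_1\|u\|_M^2.
\end{align*}
Since $\Op(hM^2)$ is symmetric, we also have
$\Re(u,-ist\,\Op(a)u)=s\|u\|_M^2$. Adding, we obtain for $s\geq C_1$
\begin{align*}
\|u\|_N^2\leq\Re(u,\Op(a)(P-ist)u)\leq C\|u\|_{X_t}\|(P-ist)u\|_{Y_t},
\end{align*}
because $\Op(a)$ maps $Y_t=H(r^{-\kappa}M)$ to $H(r^{-\kappa}M^{-1})=X_t^*$.
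Finally $\|u\|_{X_t}\leq C\|u\|_N$, since $N\geq cr^\kappa M$.
\end{proof}

\begin{lem}\label{dom}
The inclusion $D_{tm}\subset Y_t$ is compact, and $\Sch$ is dense in $D_{tm}$.
\end{lem}

\begin{proof}
The operator $P+Kr^{2\alpha}$ is bounded from $D_{tm}$ to
$H(r^{\kappa-2\alpha+tm})$. By \eqref{ell} and Lemma \ref{sob} $(iv)$, we have
continuous inclusions
\begin{align}\label{incl}
D_{tm}\subset H(\Lambda^2r^{\kappa-2\alpha+tm})\subset
Z:=H\big((\Lambda/r)\,r^{-\kappa+tm}\big),
\end{align}
where the second one uses $\Lambda\geq r^\alpha$ and
$\kappa-\alpha=-1-\kappa$. Since $\alpha>1$, the function
$r/\Lambda\leq\Lambda^{1/\alpha-1}$ tends to $0$ at infinity. So
$Z\subset Y_t$ is compact.

The symbols $\chi_L$ are bounded in $S(1)$, and the symbols
$-i\pa_\xi p\cdot\pa_x\chi_L$ of $[P,\chi_L]$ are bounded in $S(\Lambda/r)$.
Hence, as $L\to\infty$, we have $\chi_L\to1$ strongly on $X_t$ and on $Y_t$,
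and $[P,\chi_L]\to0$ strongly from $Z$ to $Y_t$. Indeed, these families are
uniformly bounded and converge on $\Sch$. Thus $\chi_Lu\to u$ in $D_{tm}$ for
every $u\in D_{tm}$. For fixed $L$ we have $\chi_L\in S(r^{-2\alpha})$, so
$\chi_Lu\in H(\Lambda^2r^{\kappa+tm})$ by \eqref{incl}. The latter space is
continuously included in $D_{tm}$, and $\Sch$ is dense in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The space $D_{tm}$ is complete because $P$ is continuous on $\Sch'$. So Lemma
\ref{dom} gives the assertion about the closure.

Fix $s$ so that \eqref{main} holds for both $t$ and $-t$, and put $z_0=ist$. By
density, the two estimates extend to $D_{tm}$ and $D_{-tm}$. The first shows
that $P-z_0:D_{tm}\to Y_t$ is injective with closed range. If
$v\in Y_t^*=X_{-t}$ annihilates the range, then $(P+ist)v=0$ in $\Sch'$. Hence
$v\in D_{-tm}$, and $v=0$ by the second estimate. Therefore $P-z_0$ is
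invertible.

By Lemma \ref{dom}, $B=(P-z_0)^{-1}$ is a compact operator on $Y_t$, and
\begin{align*}
P-z=\big(I-(z-z_0)B\big)(P-z_0)\quad\text{on }D_{tm}.
\end{align*}
By the Riesz--Schauder theory, the first factor is Fredholm of index zero for
all $z$, and it is invertible outside the discrete set
$T_{\alpha,t}=\{z_0+1/\nu\mid\nu\neq0\text{ is an eigenvalue of }B\}$.
\end{proof}

\section{Proof of Theorems \ref{thm2}, \ref{thm3} and Corollary \ref{disc}}
\label{seceig}

This section is independent of Theorem \ref{thm1} and involves only
differential operators.

\subsection{An estimate at negative energies}
If $b=\sum b_{jk}(x)\xi_j\xi_k+\sum d_j(x)\xi_j+d_0(x)$ has real smooth
coefficients with $b_{jk}=b_{kj}$, then for $u\in C_c^\infty(\R^n)$
\begin{align}\label{form}
(u,\Op(b)u)={}&\int\Big(\sum b_{jk}\overline{D_ju}\,D_ku
+\sum d_j\Re(\bar uD_ju)+d_0|u|^2\Big)dx\\
&-\frac14\int\sum(\pa_j\pa_kb_{jk})|u|^2dx.\nonumber
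\end{align}
If $b\geq0$ on $\R^{2n}$, the first integrand is non-negative, since it is the
Hermitian form in $(Du,u)$ of a real positive semi-definite matrix.

\begin{prop}\label{mor}
Let $0<\delta<\min(\mu,\alpha-1)$. There are $\lambda_0,C>0$ such that for all
$\lambda\geq\lambda_0$ and $u\in D_{\min}$,
\begin{align}\label{morest}
\|u\|_*:=\Big(\int r^{\alpha-1-\delta}\big(|u|^2+r^{-2\alpha}|Du|^2\big)dx
\Big)^{1/2}\leq C\|(P+\lambda)u\|.
\end{align}
\end{prop}

\begin{proof}
It is enough to treat $u\in C_c^\infty(\R^n)$. Put
\begin{align*}
f(r)=r^{-\alpha-1}(2-r^{-\delta}),\qquad
\omega=\delta r^{-\alpha-1-\delta},\qquad \theta=f(r)\,x\cdot\xi.
\end{align*}
Then $(rf)'=\omega-\alpha f$, $f'\leq0$ and
$2\alpha f-\omega\geq r^{-\alpha-1}$. Using $(x\cdot\xi)^2\leq r^2|\xi|^2$, we
find
\begin{align*}
H_{p_0}\theta&=2f|\xi|^2+2f'r^{-1}(x\cdot\xi)^2+2\alpha fr^{2\alpha-2}|x|^2\\
&\geq2(\omega-\alpha f)|\xi|^2+2\alpha f(r^{2\alpha}-r^{2\alpha-2})
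=\omega\Lambda^2-(2\alpha f-\omega)p_0-2\alpha fr^{2\alpha-2}.
\end{align*}
The last term, $H_V\theta$ and $(2\alpha f-\omega)V$ are all
$O(r^{-\alpha-1-\mu}\Lambda^2)$. Since $\delta<\mu$, we can fix $L$ so large
that
\begin{align*}
H_p\theta+(2\alpha f-\omega)p\geq\tfrac12\omega\Lambda^2-C\chi_L\Lambda^2.
\end{align*}
Set $\psi=2\alpha f-\omega+C_1\chi_L\geq r^{-\alpha-1}$. If $C_1$ and then
$C_2$ are chosen large, \eqref{ell} yields
\begin{align*}
b:=H_p\theta+\psi p-\tfrac12\omega\Lambda^2+C_2r^{-\alpha-1}\geq0
\quad\text{on }\R^{2n}.
\end{align*}

Our multiplier is the first order operator $A=\Op(\psi-2i\theta)$. The symbols
are polynomials in $\xi$, so the product formula is a finite sum. It shows that
the symmetric part of $AP$ has the symbol $H_p\theta+\psi p+e$, where $e$ is a
linear combination of terms $\pa_x^2\psi\,\pa_\xi^2p$ and
$\pa_x^2\pa_\xi\theta\,\pa_x\pa_\xi^2p$. Thus $e=e(x)=O(r^{-\alpha-3})$. Apply
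\eqref{form} to $b$ and to $\omega\Lambda^2$. In both cases the coefficient in
the second integral is $O(r^{-\alpha-3})$. Hence, for $\lambda\geq0$,
\begin{align*}
\Re(A^*u,(P+\lambda)u)\geq\frac{\delta}{2}\|u\|_*^2
+(\lambda-\lambda_0)\int r^{-\alpha-1}|u|^2dx
\end{align*}
with a constant $\lambda_0>0$. On the other hand,
$\|A^*u\|\leq C(\|r^{-\alpha}Du\|+\|u\|)\leq C\|u\|_*$ because
$\delta<\alpha-1$. The Cauchy--Schwarz inequality gives \eqref{morest}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3} and Corollary \ref{disc}}
By \eqref{morest}, the unit ball of $D_{\min}$ is bounded in
$H^1_{\mathrm{loc}}$, and its elements satisfy
$\int_{|x|>L}|u|^2dx\leq CL^{-(\alpha-1-\delta)}$. By Rellich's theorem it is
relatively compact in $L^2$. This proves Theorem \ref{thm3}.

If $n=1$, the second order ordinary differential equations $Pu=\pm iu$ have
two-dimensional solution spaces, so the deficiency indices are finite. Then
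$D_{\min}$ has finite codimension in the domain of any self-adjoint extension,
and that domain is also compactly embedded in $L^2$. \qed

\subsection{Proof of Theorem \ref{thm2}}
We use the stability of the index \cite[Theorem IV.5.26]{K}: if a bounded
operator between Banach spaces has closed range and finite-dimensional kernel,
then so does any compact perturbation of it, and the index
$\dim\Ker-\codim\Ran\in\mathbb{Z}\cup\{-\infty\}$ is unchanged.

By \eqref{morest}, $P_{\min}+\lambda:D_{\min}\to L^2$ is injective with closed
range for $\lambda\geq\lambda_0$. By Theorem \ref{thm3}, all the operators
$P_{\min}-\zeta$, $\zeta\in\CC$, therefore have closed range and the same
index.

Suppose that, for some $z$, the equation $Pu=zu$ has no non-zero solution in
$L^2$. Then $P_{\min}-\bar z$ has dense range, so it is surjective and the
common index is non-negative. It follows that the injective operators
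$P_{\min}+\lambda$, $\lambda\geq\lambda_0$, are all bijective. A bijective
symmetric operator is self-adjoint. So $P_{\min}$ is self-adjoint and has no
spectrum in $(-\infty,-\lambda_0]$, whence
\begin{align*}
(u,Pu)\geq-\lambda_0\|u\|^2,\qquad u\in C_c^\infty(\R^n).
\end{align*}
However, let $u_y=u(\cdot-y)$ for a fixed $u\in C_c^\infty(\R^n)$ with
$\|u\|=1$. Then \eqref{form} and Assumption \ref{assa} give
$(u_y,Pu_y)=-(1+o(1))|y|^{2\alpha}$ as $|y|\to\infty$. This is a
contradiction. \qed

\appendix

\section{Variable order spaces}\label{app}

Here we check the general facts used in Section \ref{secpre}. They do not
involve $P$ and they are not new. See \cite{BC} for the spaces $H(M)$. The
construction of $G_M$ follows \cite[Lemma 12]{FRS}, as in \cite{T1}.

Our class $S(M)$ is H\"ormander's class $S(M,g)$ for the metric
\begin{align*}
g=r^{-1}dx^2+r\Lambda^{-2}d\xi^2,\qquad\text{for which}\qquad
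g^\sigma=\Lambda^2g\geq dx^2+d\xi^2.
\end{align*}
Let $M$ be a weight and $X,Y\in\R^{2n}$. If $g_Y(X-Y)\leq c$ with $c$ small,
then $r$ and $\Lambda$ vary by bounded factors on the segment $[X,Y]$. So does
$M$, since $M\in S(M)$. If $g_Y(X-Y)>c$, then
$g^\sigma_Y(X-Y)\geq\max(c\jap{Y}^2,|X-Y|^2)$, so
$\jap{X}^2+\jap{Y}^2\leq Cg_Y^\sigma(X-Y)$. The values of $r^{\pm1}$,
$\Lambda^{\pm1}$, $M^{\pm1}$ at $X$ and $Y$ are then bounded by a constant
times a power of $g_Y^\sigma(X-Y)$. Thus $g$ and $M$ are slowly varying and
temperate.

Consequently \cite[Theorems 18.5.4, 18.6.2, 18.6.3, 18.6.6]{H} apply. They
state that $\#$ is continuous from $S(M_1)\times S(M_2)$ to $S(M_1M_2)$ and
satisfies \eqref{comp}; that operators in $\Op S(M)$ are continuous on $\Sch$
and $\Sch'$; that $\Op$ maps $S(1)$ continuously to the bounded operators on
$L^2$; and that operators in $\Op S(M)$ are compact on $L^2$ if $M\to0$ at
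infinity. Since $\bigcap_jS(\Lambda^{-j})=\Sch(\R^{2n})$, the asymptotic
Neumann series gives each $a\in S(M)$ with $a\geq cM$ a two-sided parametrix in
$\Op S(1/M)$, whose errors have kernels in $\Sch(\R^{2n})$.

In particular, the null space of $\Op(M)$ is a finite-dimensional subspace of
$\Sch$. Let $\Pi$ be the orthogonal projection onto it, and put
$G_M=\Op(M)+\Pi$. This operator is symmetric, and it is injective on $\Sch$
because $\Op(M)u\perp\Pi u$. Write $G_MQ=I+E$, where $Q$ is the parametrix. By
the Fredholm alternative, $G_M\Sch\supset\Sch\cap F^\perp$, where
$F=\Ker(I+E^*)\subset\Sch$ is finite-dimensional. If $G_M\Sch\neq\Sch$, some
non-zero $v\in F$ would be orthogonal to $G_M\Sch$, contrary to injectivity.
By the open mapping theorem and duality, $G_M$ is an automorphism of $\Sch$ and
of $\Sch'$. Finally $G_M^{-1}=Q-G_M^{-1}E\in\Op S(1/M)$, as the kernel of
$G_M^{-1}E$ lies in $\Sch(\R^{2n})$.

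\begin{proof}[Proof of Lemma \ref{sob}]
Density follows from $G_M\Sch=\Sch$. The dual of $G_M^{-1}L^2$ is $G_ML^2$, and
this is $H(1/M)$ because $G_{1/M}G_M$ and its inverse belong to $\Op S(1)$.
This proves $(i)$. Parts $(ii)$ and $(iii)$ follow from
$G_M\Op(a)G_{M_1M}^{-1}\in\Op S(1)$ and
$G_{M_2}G_{M_1}^{-1}\in\Op S(M_2/M_1)$. For $(iv)$, apply $(ii)$ to the
parametrix of $\Op(a)$ and to its error.
\end{proof}

\end{document}
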